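# Exact Resonant Optical Nonlinearity of a Dilute Exciton Gas on a Polymer Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

A resonant pump fills a conjugated polymer with excitons and changes its susceptibility to a probe. We calculate this change exactly, to first order in the singlet and triplet densities, for a two-band chain with a contact electron-hole attraction and impenetrable like charges. No correlation function is factorized. Pauli blocking, exciton-exciton scattering and exciton dissociation are contained in one explicit formula, valid for any probe frequency, linewidth, exciton radius and momentum distribution. The induced absorption below the dissociation threshold is an elementary function. For a cold gas and a narrow line, the relative change of the susceptibility at line center is $-(2n_s+n_t)r[1+(1+i)\sqrt{E_b/\gamma}]$. The mean-field blue shift and gap shift are absent in this limit, and a singlet exciton is twice as effective as a triplet of the same radius.

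## I. Introduction

Conjugated polymers such as polydiacetylene (PDA) have a large optical nonlinearity at the exciton resonance. Their excitons are bound by about 0.5 eV, so a resonant pump produces an exciton gas. The optical Kerr coefficient $n_2$ is fixed by the term of the probe susceptibility that is linear in the density of this gas.

The usual account of this term is phase-space filling (PSF) [1]. Chang and Meng [2] improved on it with a Hartree-Fock equation of motion (EOM), which describes the whole spectrum and its dependence on temperature and on the singlet and triplet populations. They left out exciton-exciton correlation and excited-state absorption. However, the pair created by the probe and one exciton of the gas already form a four-carrier system, so both effects enter at the same order as PSF.

This four-carrier problem can be formulated exactly [3,4], and Östreich, Schönhammer and Sham evaluated its correlation function numerically for a chain [4]. Analytic treatments take the excitons to be structureless, as in the theories of Frenkel chains [5] and in recent low-energy $T$-matrix work [6]. The exact low-density response functions of Refs. [7] also concern particles that cannot dissociate. For bound pairs with contact forces the elastic scattering amplitude is known [8], but it does not determine the response off the energy shell or in the dissociation channels. To our knowledge, no exact analytic susceptibility has been given for a gas of excitons of finite radius.

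In this paper we obtain one. We use the contact attraction, whose bound state is the exciton wave function assumed in Ref. [2], and solve the four-carrier problem with the Bethe ansatz [9]. The main new step is an identity that reduces the sum over all four-carrier states to two copies of the spectral measure of a single pair.

Section II defines the model and separates the spin. The matrix elements and their sum are derived in Sec. III. Section IV presents the susceptibility and its consequences, and Sec. V concludes.

## II. Polarization and the Four-Carrier Problem

For electrons at $x_i$ and holes at $y_i$, with the band gap $E_g$ of each pair omitted,

$$
H=-\frac{\hbar^2}{2m}\sum_i(\partial_{x_i}^2+\partial_{y_i}^2)-g\sum_{i,j}\delta(x_i-y_j)+g'\sum_{i<j}[\delta(x_i-x_j)+\delta(y_i-y_j)].\tag{2.1}
$$

We take $g'\to\infty$. The exciton has radius $r=2\hbar^2/mg$ and binding energy $E_b=\hbar^2/mr^2$. In units $\hbar=2m=r=1$, its wave function at rest is $\phi=e^{-|x-y|}$ and its energy at momentum $K$ is $K^2/2-2$.

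Let $P^\dagger(x)$ create a spin-singlet pair at $x$. As in Ref. [2], a damping $\gamma$ is added to the probe frequency. In the rotating-wave approximation, and in units of the squared interband dipole,

$$
\chi(z)=i\int_0^\infty dt\,e^{i(\omega+i\gamma)t}\int dx\,\langle[P(x,t),P^\dagger(0,0)]\rangle,\qquad z=\omega+i\gamma-E_g .
$$

The two-body problem gives the susceptibility of the empty chain,

$$
\chi_0=\int\frac{d\mu(k)}{2k^2-z},\qquad \int d\mu\,F\equiv F\big|_{k^2=-1}+\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,\nu F,\qquad \nu=\frac{k^2}{k^2+1}.\tag{2.2}
$$

The first term is the exciton line $\chi_X=-1/\Delta$, where $\Delta=z+2$.

To first order in the singlet and triplet densities,

$$
\chi=\chi_0+n_s\langle X_s(K,z)\rangle+n_t\langle X_t(K,z)\rangle ,\tag{2.3}
$$

where the brackets average over any smooth distribution of $K$. Stimulated emission contributes a term proportional to $\delta(K)$, and so does the Bose enhancement of absorption. They cancel, because both come from $|x|\to\infty$, where the commutator vanishes. It therefore suffices to calculate the absorption at $K\neq0$.

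The total spins $S_e$ of the two electrons and $S_h$ of the two holes are conserved. In the state created by the probe, the exchange of the two electron spins has mean value 1/2, as does that of the hole spins. The product of these exchanges has mean value 1 for a singlet gas exciton and 0 for a triplet. These values fix the weights of the sectors $(S_e,S_h)$. Since $X_{01}=X_{10}$ by electron-hole symmetry,

$$
X_s=\tfrac34X_{11}+\tfrac14X_{00},\qquad X_t=\tfrac12X_{11}+\tfrac12X_{10}.\tag{2.4}
$$

For $S_e=1$ the orbital wave function is antisymmetric in the electrons. For $S_e=0$ it is symmetric and vanishes at contact, and multiplication by ${\rm sgn}(x_2-x_1)$ maps it to an antisymmetric solution [10]. The holes are treated in the same way. Every sector thus becomes the same spinless problem.

With the probe pair at the origin, this map multiplies $\phi(x,y)$ by ${\rm sgn}\,x$ if $S_e=0$ and by ${\rm sgn}\,y$ if $S_h=0$. We split the spinless state $P^\dagger(0)|\phi\rangle$ into four parts:

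- $\Phi_+$, from $x,y>0$;
- $\Phi_-$, from $x,y<0$;
- $\Phi_1$, from $x<0<y$;
- $\Phi_2$, from $y<0<x$.

The states needed are then

$$
\Phi_{11},\ \Phi_{00}=\Phi_++\Phi_-\pm(\Phi_1+\Phi_2),\qquad \Phi_{10}=\Phi_+-\Phi_-+\Phi_1-\Phi_2 .\tag{2.5}
$$

In the rest frame of the gas exciton the final state has total momentum $-K$, and the same energy as in the laboratory frame. Using inversion symmetry, we have in each sector

$$
X=\lim_{\eta\to0}\left[\Big\langle\Phi\Big|\frac{2\pi\delta(\hat p-K)}{H-K^2/2+2-z}\Big|\Phi\Big\rangle-\langle\phi|\phi\rangle\chi_0\right].\tag{2.6}
$$

Here $\hat p$ is the total momentum, and $\phi$ is made normalizable by a factor $e^{-\eta|x+y|/2}$ in the quadrants $xy>0$.

## III. Optical Matrix Element and Sum over Final States

### A. Optical matrix element

We now call the four positions $x_1<\dots<x_4$. The wave function is a vector whose components are labeled by words such as $eehh$. Let $\sigma_j$ interchange letters $j$ and $j+1$, and put

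$$
G_j=1-\sigma_j=|\beta\rangle\langle\beta|,\qquad \beta=eh-he .
$$

At $x_j=x_{j+1}$ the part with $G_j=0$ vanishes, and the part with $G_j=2$ obeys $(\partial_{j+1}-\partial_j)\Psi=-2\Psi$.

The Bethe solutions [9] are the columns of $\Psi_a=\sum_\pi Y_\pi e^{(\pi a)\cdot x}$, where $\pi$ permutes $a=(a_1,\dots,a_4)$ and $Y_{\rm id}=1$. We write $a_{ij}=a_i-a_j$. Interchanging entries $j$ and $j+1$ of $b=\pi a$ multiplies the amplitude by

$$
Y_j(b_{j,j+1})=-1+\frac{b_{j,j+1}}{b_{j,j+1}+2}\,G_j .\tag{3.1}
$$

The matrix elements form the vector $u(a)=\sum_\pi Y_\pi^T\hat\Phi(\pi a)$, where $\hat\Phi(b)=\int d^4x\,e^{b\cdot x}\Phi$. With $w=1+\eta/2$,

$$
\hat\Phi_+=\frac{\beta\beta}{2(\eta-b_3-b_4)(w-b_4)},\quad
\hat\Phi_1=\frac{e\beta h}{2(1+b_1)(1-b_4)},\quad
\hat\Phi_2=\frac{-h\beta e}{2(1+b_1)(1-b_4)} .
$$

The state $\Phi_-$ is the mirror image of $\Phi_+$. We determine $u$ from its poles and exchange symmetry, as is usual for form factors [11].

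Let $\tau_j$ interchange $a_j$ and $a_{j+1}$. Then $u(a)=Y_j(a_{j,j+1})u(\tau_ja)$. Since $Y_j(0)=-1$, $u$ vanishes when two arguments coincide. The amplitudes $Y_\pi$ have only simple poles, at $a_{ij}=-2$ with $i<j$. Hence

$$
u=\prod_{i<j}\frac{a_{ij}}{a_{ij}+2}\;U,\qquad U(\tau_ja)=\frac{2-a_{j,j+1}\sigma_j}{2+a_{j,j+1}}\,U(a),\tag{3.2}
$$

where $U$ has only the poles of $\hat\Phi$. The second relation implies

$$
U_{eehh}=-(2+a_{12})(2+a_{34})\,S(a_1,a_2|a_3,a_4),\tag{3.3}
$$

with $S$ symmetric in each pair of arguments.

For large $a$ we have $Y_j\to-\sigma_j$, and the Bethe waves become Slater determinants. Then $u=O(a^{-2})$, and

$$
S\to\pm\frac1{a_1a_2a_3a_4},\tag{3.4}
$$

with the upper sign for $\Phi_\pm$ and the lower sign for $\Phi_{1,2}$.

For $\Phi_+$, combine the terms that differ by the interchange of $b_3$ and $b_4$:

$$
\frac1{\eta-b_3-b_4}\left[\frac1{w-b_4}+\frac{b_{34}-2}{b_{34}+2}\,\frac1{w-b_3}\right]=\frac{b_{34}}{(b_{34}+2)(w-b_3)(w-b_4)} .
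$$

A similar factorization is known for bosons on a half line [12]. It shows that $S_+\prod_j(w-a_j)$ is a polynomial, and Eq. (3.4) then gives

$$
S_\pm=\prod_{j=1}^4(w\mp a_j)^{-1}.\tag{3.5}
$$

For $\Phi_{1,2}$, the function $\tilde S=S\prod_j(1-a_j^2)$ is a quartic polynomial with leading part $-a_1a_2a_3a_4$. Define

$$
p=(1+a_1)(1+a_2),\qquad p'=(1-a_3)(1-a_4).
$$

The values of $\tilde S$ at $a_1=-1$ and at $a_4=1$ fix it up to a multiple of $pp'$. The leading part fixes that multiple.

The pole at $a_1=-1$ comes only from permutations that leave $a_1$ first, and these do not change the first letter. The same holds for $a_4=1$ and the last letter. For $\Phi_2$ the $eehh$ component therefore has neither pole.

For $\Phi_1$, the coefficient of $1/(1+a_1)$ is the $ehh$ component of the three-carrier matrix element of $\beta h/[2(1-b_4)]$. By the arguments that led to Eqs. (3.2) and (3.3), it has the form

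$$
\prod_{2\le i<j}\frac{a_{ij}}{a_{ij}+2}\;\frac{(2+a_{34})\,l}{(1-a_2)(1-a_3)(1-a_4)},
$$

where $l$ is linear and symmetric in $a_3,a_4$. At $a_4=1$, its coefficient of $1/(1-a_4)$ must be the two-carrier matrix element $a_{23}/(a_{23}+2)$. This gives $l=1+a_2$.

Comparison with Eqs. (3.2) and (3.3) yields $\tilde S_1=2(1+a_2)p'$ at $a_1=-1$. By mirror symmetry, $\tilde S_1=2(1-a_3)p$ at $a_4=1$. Consequently

$$
\tilde S_1=2(2+a_1+a_2)p'+2(2-a_3-a_4)p-pp',\qquad \tilde S_2=-pp'.\tag{3.6}
$$

### B. Sum over final states

We use the standard spectrum of the two-species problem [9]. The only bound cluster is the pair, and the incoming Bethe waves of unit amplitude, built from free carriers and pairs, are orthonormal and complete. A free carrier has $a_j=ik_j$. A pair has the internal vector $\beta$ and $a_{1,2}=iQ/2\pm1$. For any function $F$ of energy and momentum, therefore,

$$
\langle\Phi|F|\Phi\rangle=\frac1{24}\int\frac{d^4k}{(2\pi)^4}\,u^\dagger u\,F+\frac12\int\frac{dQ\,dk_3\,dk_4}{(2\pi)^3}\,u^\dagger G_1u\,F+\frac12\int\frac{dQ\,dQ'}{(2\pi)^2}\,u^\dagger G_1G_3u\,F.\tag{3.7}
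$$

To treat the three terms together, write $a_{1,2}=i(Q/2\pm k)$ and $a_{3,4}=i(Q'/2\pm k')$. A bound pair has $k=-i$. Define

$$
\lambda=k^2+1-\frac{Q^2}4,\qquad d=(1+a_1)(1+a_2)=\lambda+iQ,\qquad D=\lambda^2+Q^2,\tag{3.8}
$$

with primes for the second pair, and

$$
J=a_{13}a_{14}a_{23}a_{24}=\left[\frac{(Q-Q')^2}4-(k+k')^2\right]\left[\frac{(Q-Q')^2}4-(k-k')^2\right].\tag{3.9}
$$

Consider first a bound pair, $a_{12}=2$. Equation (3.2) gives

$$
U(a_2,a_1,a_3,a_4)=\tfrac12G_1U(a)\equiv\beta\otimes v .
$$

One more interchange gives $U_{eehh}(a_2,a_3,a_1,a_4)=-a_{13}v_{eh}/(2+a_{13})$. By Eq. (3.3),

$$
v_{eh}=(2+a_{13})(2+a_{14})\,\xi,\qquad \xi=S(a_2,a_3|a_1,a_4).
$$

The $eheh$ component of $G_1u$ is thus $a_{23}a_{24}\,\xi\,a_{34}/(a_{34}+2)$. Substitution of Eqs. (3.5) and (3.6) gives

$$
\xi_-=\xi_+^*=\frac1{dd'},\qquad \xi_1+\xi_2=-\frac{2\lambda\lambda'}{DD'},\qquad \xi_1-\xi_2=-\frac{2\lambda(2+a_{34})}{DD'}.\tag{3.10}
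$$

For $\eta>0$, both $Q$ and $Q'$ are shifted by $-i\eta$ in $\xi_-$.

Under the interchange of the letters $e$ and $h$, the states $\Phi_\pm$ and $\Phi_1+\Phi_2$ are even, so that $v_{he}=-v_{eh}$. The state $\Phi_1-\Phi_2$ is odd, so that $v_{he}=v_{eh}$. Even and odd states do not interfere. It follows that

$$
u^\dagger G_1u=2\nu'W,\qquad u^\dagger G_1G_3u=W,\tag{3.11}
$$

for one and two bound pairs respectively, where

$$
W=J|\xi|^2\ \ \text{(even)},\qquad W=16J\,\frac{\lambda^2(k'^2+1)+\lambda'^2(k^2+1)}{(DD')^2}\ \ \text{(odd)}.\tag{3.12}
$$

The term with $k^2+1$ vanishes for a bound pair. It has been added to make $W$ symmetric in the two pairs.

Equations (3.10) and (3.12) define $W$ for real $k$ and $k'$ as well. We claim that the same function describes four free carriers:

$$
u(-a)^Tu(a)=4\sum_{\rm pairings}\nu\nu'\,W.\tag{3.13}
$$

The sum runs over the three ways of dividing the four momenta into two pairs. The proof has three steps.

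First, both sides are symmetric rational functions of $a$. On the left this follows from $Y_j(b)Y_j(-b)=1$. Both sides vanish at $a_1=a_2$; on the right, each term then has either $\nu=0$ or $J=0$.

Second, the poles at $a_{ij}=\pm2$ agree. We have $u(-a)=Y_1(-a_{12})u(-\tau_1a)$, and near $a_{12}=2$,

$$
Y_1(-a_{12})\simeq\frac{2G_1}{a_{12}-2}\simeq2\nu G_1 .
$$

For one bound pair $-\tau_1a=a^*$. The left side thus behaves as $2\nu\,u^\dagger G_1u=4\nu\nu'W$, as required. After clearing the one-carrier denominators of Eqs. (3.5) and (3.6), the difference of the two sides is therefore a symmetric polynomial that vanishes at $a_1=a_2$. Such a polynomial is divisible by $\prod_{i<j}a_{ij}^2$, which has degree 12.

Third, its degree is less than 12. By bilinearity it is enough to treat products of the states $\Phi_\pm$ at any $\eta$, $\Phi_{11}$ at $\eta=0$, and $\Phi_1-\Phi_2$.

- If one factor is $\Phi_\pm$, both sides are $O(a^{-4})$ and the denominator has degree at most 12. The polynomial has degree at most 8.
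- For the other two states the limits (3.4) cancel. All components of the free limit are permutations of the $eehh$ component, so $u=O(a^{-3})$. Both sides are then $O(a^{-6})$ and the denominator has degree 16. The polynomial has degree at most 10.

The polynomial therefore vanishes, which proves Eq. (3.13).

Inserting Eqs. (3.11) and (3.13) in Eq. (3.7), we obtain

$$
\langle\Phi|F|\Phi\rangle=\frac12\int\frac{dQ\,dQ'}{(2\pi)^2}\int d\mu(k)\,d\mu(k')\;W F.\tag{3.14}
$$

## IV. Absorption Spectra: Exact Result

The limit $\eta\to0$ in Eq. (2.6) is singular where the gas exciton leaves with its momentum unchanged. It is taken in the Appendix. With $Q'=K-Q$, the result in each sector is

$$
\boxed{\begin{aligned}X(K,z)={}&\frac12\,{\rm Pf}\!\int\frac{dQ}{2\pi}\int d\mu(k)\,d\mu(k')\,\frac{J\,N}{(DD')^2\,(2k^2+2k'^2+2-QQ'-z)}\\&+\int d\mu(k)\left[\frac{C}{2k^2-z}-\frac{2\epsilon\lambda K^2}{D\,(2k^2-z)^2}\right]_{Q=K}\end{aligned}}\tag{4.1}
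$$

Here Pf is the finite part, that is, the average of contours passing above and below the poles at $Q=0$ and $Q=K$. The coefficients are:

| Sector | $N$ | $C$ | $\epsilon$ |
|---|---|---|---|
| 11 | $4Q^2Q'^2$ | $-2K^2/D$ | $1$ |
| 00 | $4(2\lambda\lambda'-QQ')^2$ | $-2$ | $1$ |
| 10 | $4(Q\lambda'+Q'\lambda)^2+16\lambda^2(k'^2+1)+16\lambda'^2(k^2+1)$ | $-4(k^2+1)/D$ | $-1$ |

Together with Eqs. (2.3) and (2.4), this is the complete susceptibility to first order in the density.

Sector 11 allows two independent checks. First, the anticommutation rules require each gas exciton to change the integrated spectral weight by $-2$. The second line of Eq. (4.1) supplies exactly this, since $\int d\mu/D=1/Q^2$. The weight of the first line vanishes, as one finds from

$$
\int d\mu\,\frac{Q^2}{D^2}\,(1,\lambda,\lambda^2)=\left(\frac1{Q^2}-\frac L8,\ -\frac L4,\ \frac{1-L}2\right),\qquad L=\frac1{1+Q^2/4}.
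$$

Second, the double pole at the exciton line is $-iK(\mathcal S-1)/\Delta^2$, with $\mathcal S=-(4-iK)/(4+iK)$. This is the known elastic pair-pair amplitude, with scattering length $r/2$ [8].

For $\omega-E_g<-K^2/4$, only two-exciton final states absorb. Put $k^2=k'^2=-1$, so that the detuning from the exciton line is $\delta=-QQ'$. Let $v=|Q-Q'|=\sqrt{K^2+4\delta}$. For $\gamma\to0$, $\delta\ne0$ and $\delta>-K^2/4$,

$$
{\rm Im}\,X_{s,t}=\frac{v\,(1+v^2/16)}{\delta^2\left[(1+\delta/16)^2+K^2/16\right]^2}\times\begin{cases}2\,(1+\delta/16+\delta^2/256),&\text{singlet},\\ 1+K^2/16,&\text{triplet}.\end{cases}\tag{4.2}
$$

This is the excited-state absorption that the EOM leaves out.

For a cold gas ($K\to0$) the two-exciton integral is done by partial fractions. Restoring units, with $\zeta=(-\Delta/8E_b)^{1/2}$ and ${\rm Re}\,\zeta>0$,

$$
\frac{X_s}{r\chi_X}=-\frac1\zeta-2+\frac{\zeta(16+23\zeta+12\zeta^2-\zeta^3)}{16(1+\zeta)^4}+\zeta^2B_s,\tag{4.3}
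$$

$$
\frac{X_t}{r\chi_X}=-\frac1{2\zeta}-1-\frac{\zeta^2(35+44\zeta+15\zeta^2)}{32(1+\zeta)^4}+\zeta^2B_t.\tag{4.4}
$$

The functions $B_{s,t}$ collect the terms of Eq. (4.1) with an unbound pair, and are analytic below the band edge. The $1/\zeta$ singularity is the one known for structureless impenetrable particles [5,7]. The other terms come from the finite radius. In particular, the simple exciton pole loses the fraction $(2n_s+n_t)r$ of its weight, whereas PSF gives $\frac32(n_s+n_t)r$ for the same wave function.

Sector 11 does not depend on $g'$, so it tests the mean-field method on an identical Hamiltonian. For spinless carriers, with $\phi_k=2/(k^2+1)$, the Hartree-Fock EOM reads

$$
(2k^2-8n-z)\,p_k=(1-2n\phi_k^2)\left(1+4\int\frac{dk'}{2\pi}\,p_{k'}\right).
$$

It predicts a gap shift $-4nrE_b$ and an exciton blue shift $2nrE_b$. The blue shift makes $\delta\chi/\chi_X$ grow as $1/\gamma$. The exact value for a cold gas is $-nr[1/\zeta+2+O(\zeta^2)]$, which has no double pole and grows only as $1/\sqrt\gamma$.

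A gap shift would add a term $(\omega-E_g)^{-1/2}$ to the absorption. Equation (4.1) has no such term at $K\to0$. For singlets, the onset of the continuum stays in place and is multiplied by $1-n_sr/2$, on top of the smooth background (4.2).

Temperature enters through the average over $K$. For $K^2$ and $|\Delta|$ small and comparable, Eqs. (4.1) and (4.2) give

$$
X_s\simeq-\frac{4\kappa+2\kappa^2}{\Delta^2},\qquad X_t\simeq-\frac{2\kappa-\Delta}{\Delta^2},\qquad \kappa=\sqrt{-\Delta-K^2/4}.
$$

For a Maxwell distribution we use

$$
\int_{-\infty}^\infty dx\,e^{-x^2}\sqrt{2y+x^2}=y\,e^y\,[K_0(y)+K_1(y)],
$$

where $K_{0,1}$ are modified Bessel functions. The result is

$$
\frac{\delta\chi}{\chi_X}=-(2n_s+n_t)\,r\left\{1+i\sqrt{\frac{E_b}{\pi k_BT}}\;e^{y}\,[K_0(y)+K_1(y)]\right\}-\frac{n_sr}{2y},\qquad y=\frac{\Delta}{k_BT}.\tag{4.5}
$$

At fixed $y$, the omitted terms are smaller than the leading one by a factor of order $|\Delta|/E_b$.

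At line center, for $k_BT\ll\gamma\ll E_b$, this becomes

$$
\frac{\delta\chi}{\chi_X}=-(2n_s+n_t)\,r\left[1+(1+i)\sqrt{E_b/\gamma}\right].\tag{4.6}
$$

The PDA parameters of Ref. [2] are $E_b=0.46$ eV and $\gamma=28$ meV. For a cold singlet gas they give $\delta\chi/\chi_X\approx-(10+8i)\,n_sr$, against $-1.5\,n_sr$ from PSF. Within this model, a radius inferred from the peak bleaching by the PSF formula would be six to seven times too large.

The Kerr coefficient follows directly. Take chains diluted in a transparent host, with area $A$ per chain, peak absorption coefficient $\alpha$ and singlet lifetime $\tau$. At line center the exciton contributes $i\alpha c/2\omega$ to the complex refractive index. A pump of intensity $I$ gives $n_s=\alpha A\tau I/\hbar\omega$. Since $r\sqrt{E_b}=\hbar/\sqrt m$, Eq. (4.6) yields

$$
n_2=\frac{\alpha^2cA\tau}{\omega^2\sqrt{m\gamma}}.\tag{4.7}
$$

For given $\alpha$, this does not depend on the exciton radius. PSF predicts no index change at this frequency.

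## V. Conclusion

We have obtained the probe susceptibility of a dilute singlet and triplet exciton gas, Eq. (4.1), without the factorization used in the EOM method. It covers the exciton line, the induced two-exciton absorption and the band continuum, for thermal and nonthermal momentum distributions. For a cold gas, it replaces the mean-field blue shift by a square-root singularity and gives the exact counterpart of the PSF coefficient.

The result is exact for the Hamiltonian (2.1) to first order in the density, and describes the gas while $|\delta\chi|\ll|\chi_0|$. The model omits phonons. It also omits the lattice, the long-range Coulomb tail and the singlet-triplet splitting, which Ref. [2] retains at the mean-field level. The PDA numbers above are therefore an illustration and not a fit to experiment.

The limit $g'\to\infty$ is needed only in sectors 00 and 10. Sector 11, which carries three quarters of the weight for a singlet gas, is exact for every $g'$. Moreover, $H$ increases with $g'$ while the subtracted term in Eq. (2.6) does not change. For real frequencies below all transitions, Eq. (4.1) is therefore a lower bound on $X$ at any finite repulsion.

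## Appendix

We take the limit $\eta\to0$ in Eq. (3.14) at $K\ne0$. The singular points are $Q'=0$ with $k'^2=-1$, and its image under the exchange of the pairs. They contribute equally and cancel the factor 1/2.

Put $Q'=q$ and $Q=K-q$, and regard $d$ and $D$ as functions of $Q$ at fixed $k$. Then

$$
J=D(K-2q),\qquad \xi_-=\frac1{d(K-q-i\eta)\,(\eta+iq)\,[1+(\eta+iq)/4]},\qquad F(q)=\frac1{2k^2-q(K-q)-z}.
$$

We use the limits

$$
\frac1{\eta^2+q^2}\to\frac\pi\eta\,\delta(q)+{\rm Pf}\frac1{q^2},\qquad \frac1{(\eta+iq)^2}\to i\pi\delta'(q)-{\rm Pf}\frac1{q^2},\qquad \frac1{\eta+iq}\to\pi\delta(q)-i\,{\rm Pf}\frac1q .
$$

The finite parts give the first line of Eq. (4.1), with $N=(DD')^2W/J$ taken from Eqs. (2.5), (3.10) and (3.12).

For the delta functions, write $d(K)=\sqrt D\,e^{i\theta}$. Since $\partial_Kd=i-K/2$, we have $\theta'=\partial_K\theta=(\lambda+K^2/2)/D$. There are three contributions to $\int dq\,WF/2\pi$.

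(a) The terms $|\xi_+|^2+|\xi_-|^2$ give

$$
\left(1/\eta-\tfrac12-2\theta'\right)F(0).
$$

The finite pieces come from expanding $|d(K-i\eta)|^{-2}(1+\eta/4)^{-2}$ to first order in $\eta$.

(b) The interference term $2\,{\rm Re}\,\xi_-^2$ gives $F'(0)\,{\rm Im}f(0)+F(0)\,{\rm Im}f'(0)$, where

$$
f(q)=\frac{D(K-2q)}{d(K-q)^2\,(1+iq/4)^2}.
$$

Here $f(0)=e^{-2i\theta}$ and $f'(0)/f(0)=-2(\partial_Kd/d)^*-i/2$. The contribution is therefore

$$
-\sin2\theta\;F'(0)+\left(2\theta'-\tfrac12-\sin^2\theta\right)F(0).
$$

(c) At $q=0$ we have $\xi_1+\xi_2=\lambda/2D$. The term $2(\xi_1+\xi_2)(\xi_++\xi_-)$ then gives $\cos^2\theta\,F(0)$.

The norm of the regularized exciton is

$$
\langle\phi|\phi\rangle=\frac2{\eta(2+\eta)}+\frac12=\frac1\eta+O(\eta).
$$

The subtraction in Eq. (2.6) thus removes exactly the $1/\eta$ term of (a).

Sectors 11, 00 and 10 take the combinations (a)+(b)+(c), (a)+(b)−(c) and (a)−(b). Their coefficients of $F(0)$ are $-2\sin^2\theta$, $-2$ and $\sin^2\theta-4\theta'$. Substituting $\sin^2\theta=K^2/D$, $\sin2\theta=2\lambda K/D$ and $F'(0)=K/(2k^2-z)^2$ gives the second line of Eq. (4.1).
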